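\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Xind}{Xind}
\DeclareMathOperator{\zig}{zig}
\DeclareMathOperator{\conv}{conv}

\title{The cross-index and the clique number of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a polylogarithmic factor, the strongest of the standard topological lower bounds for the chromatic number, namely the cross-index of the poset of complete bipartite subgraphs. For a graph with clique number $\omega$ and maximum degree $\Delta$ it is $O(\omega\log^4\Delta)$, whatever the number $n$ of vertices. Consequently it is NP-hard to approximate within a factor $n^{1-\epsilon}$, which answers a question of Daneshpajouh and Meunier for this parameter. For the $\mathbb Z_2$-index we prove the bound $O(\omega\log^2(2\lambda))$, where $\lambda$ is the spectral radius. This strengthens a recent bound $O(\omega\log^2 n)$. In contrast, the zig-zag number of a triangle-free graph can have order $\Delta/\log\Delta$.
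\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices and at least one edge. We write $\chi$, $\omega$ and $\Delta$ for its chromatic number, clique number and maximum degree, and $\lambda$ for the largest eigenvalue of its adjacency matrix. Thus $1\le\lambda\le\Delta<n$. All logarithms are natural.

The simplest lower bound for $\chi$ is $\omega$. In his solution of Kneser's problem, Lov\'asz \cite{L} found another one, based on the Borsuk--Ulam theorem. Its modern form uses the poset
$$
\Hom(K_2,G)=\{(A,B)\mid \emptyset\ne A,B\subset V,\ ab\in E\text{ for all }a\in A,\ b\in B\},
$$
ordered by inclusion in both entries, with the involution $-(A,B)=(B,A)$. The index $\ind(G)$ is the least $d$ for which the order complex of this poset has an odd continuous map to the sphere $S^d$. The bound $\chi\ge\ind(G)+2$ dominates the other classical topological bounds, see Matou\v sek and Ziegler \cite{MZ}.

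Simonyi, Tardif and Zsb\'an \cite{STZ} replaced continuous maps by monotone labellings of the poset itself, and obtained the cross-index $\Xind(G)$. They also considered the zig-zag number $\zig(G)$. Both are defined in Section 2. One has
\begin{equation}\label{chain}
\omega\ \le\ \ind(G)+2\ \le\ \Xind(G)+2\ \le\ \zig(G)\ \le\ \chi ,
\end{equation}
see the survey by Daneshpajouh and Meunier \cite{DM}. The cross-index is the last term in this hierarchy whose definition does not involve colourings. Alishahi and Meunier \cite{AM} used it to obtain lower bounds for the dimension of graph representations over arbitrary fields.

The limits of the index are fairly well understood. Kahle \cite{K} showed that it gains little over the clique number on random graphs. Recently Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{F} proved by Morse theory that every graph satisfies
\begin{equation}\label{known}
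\ind(G)\le 4\omega\log^2(2n),
\end{equation}
and deduced that the index is hard to approximate.

A continuous map, however, yields a monotone labelling only after repeated barycentric subdivision (cf.\ \cite[Proposition 4]{BD}), so \eqref{known} gives no upper bound for the cross-index. To our knowledge, the best upper bounds for $\Xind(G)$ in terms of $\omega$ and $\Delta$ have been those for $\chi$ itself. For triangle-free graphs this is the bound $O(\Delta/\log\Delta)$ of Johansson, see Molloy \cite{M}. Three questions remain.

\medskip
1. How much larger than the clique number can the cross-index be?

2. What is the complexity of computing it? This is among the open questions collected in \cite{DM}.

3. The poset $\Hom(K_2,G)$ is built from neighbourhoods. Can the number of vertices in \eqref{known} be replaced by a local quantity?
\medskip

We answer them by studying variational problems on nonnegative vectors, in which the clique number enters through the theorem of Motzkin and Straus.

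First, we prove that for $\Delta\ge2$
\begin{equation}\label{mainintro}
\omega\ \le\ \Xind(G)+2\ \le\ C\,\omega\log^4\Delta ,
\end{equation}
with an absolute constant $C$ (Theorem \ref{main}). To each side $A$ of a complete bipartite subgraph we attach a convex minimization problem. Its value is increasing in $A$ and lies in an interval of length $3\log\Delta$. Its solution defines a unit vector, which moves little as long as the value changes little. We project these vectors to a space of low dimension, and read off the labels from convex hulls.

Second, it follows that the cross-index is NP-hard to compute, and even to approximate within a factor $n^{1-\epsilon}$ (Corollary \ref{hard}).

Third, for the index we retain the exponent $2$ of \eqref{known} and replace $n$ by the spectral radius (Theorem \ref{index}):
$$
\ind(G)\le \frac{(1+2\omega\log\lambda)^2}{\omega-1}.
$$
Here we follow the Morse theoretic method of \cite{F}, with a different functional.

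Finally, \eqref{mainintro} does not extend to the next term of \eqref{chain}. There are triangle-free graphs whose zig-zag number has order $\Delta/\log\Delta$ (Theorem \ref{zigzag}).

At least one factor $\log\Delta$ is necessary in \eqref{mainintro}. We do not determine the best exponent.

\medskip
Section 2 contains the definitions and a criterion for constructing labellings. The convex problem is studied in Section 3 and applied to the cross-index in Section 4. Section 5 treats the index, and Section 6 the zig-zag number.

\section{The cross-index}

\subsection{The definition}

Let $P$ be a finite poset with an order-preserving involution $\sigma\mapsto-\sigma$ without fixed points. A map $f$ on $P$ is called odd if $f(-\sigma)=-f(\sigma)$, and even if $f(-\sigma)=f(\sigma)$.

\begin{definition}
A \emph{labelling of size} $m$ is an odd map $\ell:P\to\{\pm1,\dots,\pm m\}$ such that
$$
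\tau\le\sigma\quad\Longrightarrow\quad \ell(\tau)=\ell(\sigma)\ \text{ or }\ |\ell(\tau)|<|\ell(\sigma)|.
$$
The \emph{cross-index} $\Xind(P)$ is the least size of a labelling, minus one. We abbreviate $\Xind(\Hom(K_2,G))$ to $\Xind(G)$.
\end{definition}

\begin{definition}
Let $c:V\to\mathbb Z$ be a proper colouring. A \emph{zig-zag of length} $t$ is a sequence of vertices $v_1,\dots,v_t$ such that $c(v_1)<\dots<c(v_t)$, and $v_iv_j\in E$ whenever $i-j$ is odd. The \emph{zig-zag number} $\zig(G)$ is the largest $t$ such that every proper colouring has a zig-zag of length $t$.
\end{definition}

\subsection{Examples}\mbox{}

Example 1. If $\chi=\omega$, then all terms in \eqref{chain} coincide. In particular $\Xind(K_n)=n-2$, and $\ind(G)=\Xind(G)=0$ for a bipartite graph.

\medskip
Example 2. Let $G$ be the Kneser graph whose vertices are the $r$-subsets of a $3r$-set, two being adjacent if they are disjoint. Then $\omega=3$ and $\Delta=\binom{2r}{r}\le4^r$. By \cite{L}, $\ind(G)+2=\chi=r+2$. Hence
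$$
\ind(G)=\Xind(G)=r\ge\frac{\log\Delta}{\log4}.
$$

\subsection{Basic facts}

We write $|x|$ for the $\ell^1$ norm of a vector, $\|x\|$ for its Euclidean norm, and $\mathbf e_v$ for the standard basis vectors of $\mathbb R^V$. The set of neighbours of $v$ is $N(v)$. Let $M$ be the adjacency matrix, and put
$$
W_{uv}=1-M_{uv}.
$$
Thus $W$ is a symmetric matrix with entries $0$ and $1$, and its diagonal entries are $1$.

\begin{theorem}[Motzkin and Straus \cite{MS}]\label{MS}
Every $x\in\mathbb R^V_{\ge0}$ satisfies
$$
x^TMx\le\Big(1-\frac1\omega\Big)|x|^2,\qquad\text{that is,}\qquad |x|^2\le\omega\, x^TWx .
$$
\end{theorem}

Our labellings come from the following lemma. It applies to convex sets the rule ``sign of the first nonzero coordinate'', familiar from applications of Tucker's lemma.

\begin{lemma}\label{flag}
Let $t:P\to\{0,\dots,T-1\}$ be even and order-preserving, and let $\Phi:P\to\mathbb R^k$ be odd. Assume that
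\begin{equation}\label{acute}
\langle\Phi(\tau),\Phi(\sigma)\rangle>0\qquad\text{whenever }\tau\le\sigma\text{ and }t(\tau)=t(\sigma).
\end{equation}
Then $\Xind(P)\le Tk-1$.
\end{lemma}

\begin{proof}
Put
$$
C_\sigma=\conv\{\Phi(\tau)\mid \tau\le\sigma,\ t(\tau)=t(\sigma)\}.
$$
This set is nonempty, and $0\notin C_\sigma$ by \eqref{acute}. For $x\ne0$ let $j(x)$ be the position of the first nonzero coordinate of $x$. Let $j_\sigma$ be the maximum of $j$ on $C_\sigma$.

For all $x\in C_\sigma$ with $j(x)=j_\sigma$, the coordinate $x_{j_\sigma}$ has the same sign $s_\sigma$. Otherwise a convex combination of two such points would have its first $j_\sigma$ coordinates equal to zero. It would then be $0$ or have a larger value of $j$, and both are impossible. Define
$$
\ell(\sigma)=s_\sigma\,(k\,t(\sigma)+j_\sigma).
$$
Since $C_{-\sigma}=-C_\sigma$, the map $\ell$ is odd.

Let $\tau\le\sigma$. If $t(\tau)<t(\sigma)$, then $|\ell(\tau)|<|\ell(\sigma)|$. If $t(\tau)=t(\sigma)$, then $C_\tau\subset C_\sigma$. Hence $j_\tau\le j_\sigma$, and $s_\tau=s_\sigma$ in case of equality. So $\ell$ is a labelling of size $Tk$.
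\end{proof}

\section{A convex problem and the structure of its solutions}

In this section and the next we assume $\Delta\ge2$, and we fix
$$
\varepsilon=\frac1{100},\qquad \delta=\frac{\varepsilon^2}{\omega},\qquad L=3\log\Delta>2 .
$$

\subsection{The energy function}

A nonempty set $A\subset V$ is called a \emph{shore} if its vertices have a common neighbour. Both entries of an element of $\Hom(K_2,G)$ are shores. For a shore $A$ let
$$
R(A)=\bigcup_{a\in A}\ \bigcup_{b\in N(a)}N(b).
$$
If $b$ is a common neighbour of $A$, then $A\subset N(b)\subset R(A)$. In particular $A$ has at most $\Delta$ elements, and $R(A)$ has at most $\Delta^3=e^L$ elements.

\begin{definition}
For $y\in\mathbb R^V_{\ge0}$ put
$$
Z_A(y)=\sum_{v\in R(A)}e^{-(Wy)_v},\qquad h_A(y)=\max_{a\in A}\,(Wy)_a ,
$$
and define the energy
$$
F_A(y)=\log Z_A(y)+2h_A(y)+\delta|y| .
$$
\end{definition}

The function $h_A$ is nonnegative, subadditive and positively homogeneous. Since $A\subset R(A)$, we have
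\begin{equation}\label{coercive}
\log Z_A(y)\ge-h_A(y),\qquad F_A(y)\ge h_A(y)+\delta|y| .
\end{equation}
Therefore $F_A$ attains its minimum $\phi(A)$ on $\mathbb R^V_{\ge0}$. We fix a minimizer $y_A$, and define a probability vector $\mu_A$ and a Euclidean unit vector $\psi_A$ by
$$
\mu_A(v)=\begin{cases} e^{-(Wy_A)_v}/Z_A(y_A),& v\in R(A),\\ 0,& v\notin R(A),\end{cases}
\qquad \psi_A(v)=\sqrt{\mu_A(v)} .
$$
From $F_A(0)\le L$ and \eqref{coercive} we obtain
\begin{equation}\label{apriori}
0\le\phi(A)\le L,\qquad |y_A|\le L/\delta,\qquad Z_A(y_A)\ge e^{-L}.
\end{equation}

\begin{lemma}\label{euler}
For every $z\in\mathbb R^V_{\ge0}$,
\begin{equation}\label{EL}
\mu_A^TWz\le 2h_A(z)+\delta|z| .
\end{equation}
In particular, $(W\mu_A)_b\le\delta$ for every common neighbour $b$ of $A$.
\end{lemma}

\begin{proof}
For $r>0$, the minimality of $y_A$ and the subadditivity of $h_A$ give
$$
0\le F_A(y_A+rz)-F_A(y_A)\le\log\frac{Z_A(y_A+rz)}{Z_A(y_A)}+r\big(2h_A(z)+\delta|z|\big).
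$$
The derivative of the logarithm at $r=0$ is $-\mu_A^TWz$, and \eqref{EL} follows. For the last assertion take $z=\mathbf e_b$, for which $h_A(z)=0$.
\end{proof}

\subsection{Separation and stability}

The two sides of a complete bipartite subgraph receive distant vectors.

\begin{lemma}\label{sep}
If $(A,B)\in\Hom(K_2,G)$, then $\|\psi_A-\psi_B\|\ge1-2\varepsilon$.
\end{lemma}

\begin{proof}
Every $a\in A$ is a common neighbour of $B$. Lemma \ref{euler} for $B$ therefore gives $h_A(\mu_B)\le\delta$. Now \eqref{EL} with $z=\mu_B$ gives
$$
\mu_A^TW\mu_B\le3\delta .
$$
Let $x$ be the coordinatewise minimum of $\mu_A$ and $\mu_B$. The entries of $W$ are nonnegative, so by Theorem \ref{MS}
$$
|x|^2\le\omega\,x^TWx\le\omega\,\mu_A^TW\mu_B\le3\varepsilon^2 .
$$
Hence $|\mu_A-\mu_B|=2-2|x|\ge2-4\varepsilon$. On the other hand, by the Cauchy--Schwarz inequality,
\[
|\mu_A-\mu_B|\le\|\psi_A-\psi_B\|\,\|\psi_A+\psi_B\|\le2\|\psi_A-\psi_B\| .\qedhere
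\]
\end{proof}

For nested shores, the distance is controlled by the change of the minimum.

\begin{lemma}\label{stab}
If $A'\subset A$ are shores, then
$$
\|\psi_A-\psi_{A'}\|^2\le\phi(A)-\phi(A').
$$
In particular $\phi(A')\le\phi(A)$.
\end{lemma}

\begin{proof}
Write $y=y_A$, $y'=y_{A'}$ and $\bar y=(y+y')/2$. Since $R(A')\subset R(A)$,
$$
\langle\psi_A,\psi_{A'}\rangle=\frac{Z_{A'}(\bar y)}{\sqrt{Z_A(y)\,Z_{A'}(y')}} .
$$
Moreover $2h_{A'}(\bar y)\le h_{A'}(y)+h_{A'}(y')\le h_A(y)+h_{A'}(y')$. It follows that
$$
\phi(A')\le F_{A'}(\bar y)\le\log\langle\psi_A,\psi_{A'}\rangle+\frac{\phi(A)+\phi(A')}2 .
$$
Using $1-r\le-\log r$, we conclude that
\[
\|\psi_A-\psi_{A'}\|^2=2-2\langle\psi_A,\psi_{A'}\rangle\le-2\log\langle\psi_A,\psi_{A'}\rangle\le\phi(A)-\phi(A').\qedhere
\]
\end{proof}

\subsection{Discretization}

A neighbourhood may contain $2^\Delta-1$ shores, but their vectors $\psi_A$ lie close to a much smaller set when $\Delta$ is large compared with $\omega$. We show this by a Poisson version of Maurey's sampling argument \cite{P}. Put
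$$
\eta=\frac{\varepsilon^2}{8L},\qquad m=\Big\lceil\frac{8\omega L^2}{\varepsilon^4}\Big\rceil .
$$
For a vertex $b$ which is not isolated and for $z\in\mathbb Z_{\ge0}^V$, define $w_{b,z}\in\mathbb R^V$ by
$$
w_{b,z}(v)=\begin{cases}(1-\eta)^{(Wz)_v},&v\in N(b),\\0,&v\notin N(b).\end{cases}
$$
Let $\mathcal N_b$ be the set of the unit vectors $w_{b,z}/\|w_{b,z}\|$ with $|z|\le m$. If $b$ is isolated, let $\mathcal N_b=\emptyset$.

\begin{theorem}\label{net}
The set $\mathcal N_b$ has at most $e^{mL}$ elements. If $b$ is a common neighbour of a shore $A$, then there is $\xi\in\mathcal N_b$ with $\|\xi-\psi_A\|\le4\varepsilon$.
\end{theorem}

\begin{proof}
$1^\circ$ The vector $w_{b,z}$ is determined by the list of the sets $N(u)\cap N(b)$, in which the vertex $u$ is taken $z_u$ times. At most $\Delta^2$ vertices $u$ give a nonempty set, so there are at most $\Delta^2+1$ different sets. The number of lists of length at most $m$ is thus at most $(\Delta^2+2)^m\le\Delta^{3m}=e^{mL}$.

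\medskip
$2^\circ$ Write $y=y_A$, $Z=Z_A(y)$ and $r_v=(Wy)_v$. Let $\psi'$ agree with $\psi_A$ on $N(b)$ and vanish elsewhere. By Lemma \ref{euler},
\begin{equation}\label{trunc}
\|\psi_A-\psi'\|^2=(W\mu_A)_b\le\delta\le\varepsilon^2 .
\end{equation}

Let the $z_u$ be independent Poisson variables with means $y_u/(2\eta)$. The entries of $W$ are $0$ and $1$, so $(Wz)_v$ is Poisson with mean $r_v/(2\eta)$. For $v\in N(b)$ this gives
$$
\mathbb E\,w_{b,z}(v)=e^{-r_v/2},\qquad \mathbb E\,w_{b,z}(v)^2=e^{-r_v+\eta r_v/2}.
$$
Recall that $N(b)\subset R(A)$, and that $e^{-r_v}=Z\mu_A(v)$ on $R(A)$. Therefore
\begin{align*}
\mathbb E\,\|Z^{-1/2}w_{b,z}-\psi'\|^2&\le\sum_{v\in R(A)}\mu_A(v)\big(e^{\eta r_v/2}-1\big)\\
&=Z^{-\eta/2}\sum_{v\in R(A)}\mu_A(v)^{1-\eta/2}-1 .
\end{align*}
We have $Z^{-\eta/2}\le e^{\eta L/2}$ by \eqref{apriori}. The last sum has at most $e^L$ terms, so it is at most $e^{\eta L/2}$ by H\"older's inequality. Hence the expectation is at most $e^{\varepsilon^2/8}-1\le\varepsilon^2/4$. Again by \eqref{apriori},
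$$
\mathbb E|z|=\frac{|y|}{2\eta}\le\frac{4\omega L^2}{\varepsilon^4}\le\frac m2 .
$$

$3^\circ$ By Markov's inequality, with probability at least $1/4$ we have both $|z|\le m$ and $\|Z^{-1/2}w_{b,z}-\psi'\|\le\varepsilon$. Fix such a $z$. By \eqref{trunc}, the vector $Z^{-1/2}w_{b,z}$ is within $2\varepsilon$ of the unit vector $\psi_A$. Normalizing it moves it by at most a further $2\varepsilon$.
\end{proof}

\section{The upper bound for the cross-index}

\subsection{Projection}

The union of the sets $\mathcal N_b$ grows with $n$, but only nearby sets have to be compared. We therefore combine the random projection of Johnson and Lindenstrauss \cite{JL} with the Lov\'asz local lemma, as is done for local metric embeddings in \cite{ABN}.

We use the local lemma in the following form \cite[Corollary 5.1.2]{AS}. Suppose that each of finitely many events has probability at most $p$, and is mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none of them occurs.

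\begin{lemma}\label{proj}
Let $k=\lceil9mL\rceil$. There is a linear map $\Gamma:\mathbb R^V\to\mathbb R^k$ such that
\begin{equation}\label{dist}
\tfrac12\|\xi-\xi'\|\le\|\Gamma(\xi-\xi')\|\le2\|\xi-\xi'\|
\end{equation}
whenever $\xi\in\mathcal N_b$, $\xi'\in\mathcal N_{b'}$, and the distance from $b$ to $b'$ in $G$ is at most $3$.
\end{lemma}

\begin{proof}
Let the entries of $\Gamma$ be independent centred Gaussian variables of variance $1/k$. For fixed $x\ne0$, the variable $Q=k\|\Gamma x\|^2/\|x\|^2$ has the chi-square distribution with $k$ degrees of freedom. The Chernoff bounds give
$$
\mathbb P(Q<k/4)+\mathbb P(Q>4k)\le\big(e^{3/4}/4\big)^{k/2}+\big(4e^{-3}\big)^{k/2}\le2e^{-k/4}.
$$
For $b\in V$ let $\mathcal E_b$ be the event that \eqref{dist} fails for this $b$ and some admissible $b',\xi,\xi'$. A ball of radius $r$ in $G$ has at most $\Delta^{r+1}$ vertices. By Theorem \ref{net},
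$$
\mathbb P(\mathcal E_b)\le p:=2\Delta^4e^{2mL-k/4}.
$$
The event $\mathcal E_b$ depends only on the columns of $\Gamma$ indexed by vertices within distance $4$ of $b$. So it is mutually independent of the events $\mathcal E_c$ with $c$ at distance more than $8$ from $b$, and we may take $d+1=\Delta^9$. Since $2e\Delta^{13}\le e^{6L}$ and $m\ge24$,
$$
ep(d+1)\le e^{6L-mL/4}\le1 .
$$
The local lemma provides $\Gamma$.
\end{proof}

\subsection{The clique number}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every graph $G$ with clique number $\omega$ and maximum degree $\Delta\ge2$ satisfies
$$
\omega\le\Xind(G)+2\le C\,\omega\log^4\Delta .
$$
\end{theorem}

\begin{proof}
The first inequality is part of \eqref{chain}. For each shore $A$ fix a common neighbour $b(A)$. By Theorem \ref{net} we may also fix $\xi_A\in\mathcal N_{b(A)}$ with $\|\xi_A-\psi_A\|\le4\varepsilon$. With $\Gamma$ from Lemma \ref{proj}, define on $\Hom(K_2,G)$
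$$
\Phi(A,B)=\Gamma(\xi_A-\xi_B),\qquad t(A,B)=\Big\lfloor\frac{\phi(A)+\phi(B)}{\varepsilon^2}\Big\rfloor .
$$
The map $\Phi$ is odd. The map $t$ is even, and it is order-preserving by Lemma \ref{stab}. By \eqref{apriori} its values lie in $\{0,\dots,T-1\}$, where $T=\lfloor2L/\varepsilon^2\rfloor+1$. We verify \eqref{acute}. Let $\tau=(A',B')\le\sigma=(A,B)$ with $t(\tau)=t(\sigma)$.

\medskip
$1^\circ$ The vertices $b(A)$ and $b(B)$ are joined by a walk of length $3$, through a vertex of $A$ and a vertex of $B$. By \eqref{dist} and Lemma \ref{sep},
$$
\|\Phi(\sigma)\|\ge\tfrac12\big(\|\psi_A-\psi_B\|-8\varepsilon\big)\ge\tfrac12-5\varepsilon=0.45 .
$$

$2^\circ$ The numbers $\phi(A)-\phi(A')$ and $\phi(B)-\phi(B')$ are nonnegative, and their sum is less than $\varepsilon^2$. Lemma \ref{stab} gives $\|\psi_A-\psi_{A'}\|\le\varepsilon$, hence $\|\xi_A-\xi_{A'}\|\le9\varepsilon$. Both $b(A)$ and $b(A')$ are adjacent to every vertex of $A'$, so their distance is at most $2$. By \eqref{dist}, $\|\Gamma(\xi_A-\xi_{A'})\|\le18\varepsilon$. The same holds for $B$ and $B'$. Thus
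$$
\|\Phi(\sigma)-\Phi(\tau)\|\le36\varepsilon=0.36 .
$$

$3^\circ$ Combining the two estimates, we get
$$
\langle\Phi(\tau),\Phi(\sigma)\rangle\ge\|\Phi(\sigma)\|\big(\|\Phi(\sigma)\|-\|\Phi(\sigma)-\Phi(\tau)\|\big)>0 .
$$
Lemma \ref{flag} now gives $\Xind(G)\le Tk-1$. Since $T=O(L)$ and $k=O(\omega L^3)$, the theorem follows.
\end{proof}

\subsection{Computational complexity}

Zuckerman \cite{Z} proved that, for every $\epsilon>0$, it is NP-hard to approximate the clique number of an $n$-vertex graph within a factor $n^{1-\epsilon}$. As was done for the index in \cite{F}, we transfer this to the cross-index. The input is the graph $G$.

\begin{corollary}\label{hard}
For every $\epsilon\in(0,1)$, it is NP-hard to approximate $\Xind(G)+2$ within a factor $n^{1-\epsilon}$. In particular, computing $\Xind(G)$ is NP-hard.
\end{corollary}

\begin{proof}
Graphs with $\Delta\le1$ are trivial. For the others, Theorem \ref{main} shows that such an approximation determines $\omega$ within a factor $Cn^{1-\epsilon}\log^4n$. This is less than $n^{1-\epsilon/2}$ for large $n$.
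\end{proof}

\section{The index and critical point theory}

\subsection{The functional}

For probability vectors $x,y$ on $V$ and $r>0$, put
$$
g_r(x,y)=\sum_{u,v}M_{uv}(x_uy_v)^r .
$$
After the substitution $x_u\mapsto x_u^{1/r}$, $y_v\mapsto y_v^{1/r}$, this is the bilinear form of $M$ on the unit sphere of $\ell^{1/r}$. Its maximum on the diagonal is the $p$-spectral radius with $p=1/r$, see Kang and Nikiforov \cite{KN}. At the two ends of the range $\frac12\le r\le1$ we have
\begin{equation}\label{ends}
g_{1/2}(x,y)\le\lambda,\qquad g_1(x,x)\le1-\frac1\omega ,
\end{equation}
the second inequality by Theorem \ref{MS}. By H\"older's inequality,
\begin{equation}\label{holder}
g_{(1-\gamma)r+\gamma r'}\le g_r^{\,1-\gamma}\,g_{r'}^{\,\gamma},\qquad0<\gamma<1 .
\end{equation}

We use the following standard consequence of Morse theory. A proof is given in \cite[Section 2.1]{F}. The index of a space with a free involution is the least dimension of a sphere to which it has an odd continuous map.

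\begin{lemma}\label{morse}
Let $\Sigma$ be a smooth manifold without boundary, equipped with a smooth involution. Let $f$ be a smooth invariant function on $\Sigma$, and let $c_1<c_2$. Assume that $\{f\ge c_1\}$ is compact and contains no fixed point. Assume also that at each critical point in this set, the Hessian of $f$ has at most $D$ nonnegative eigenvalues. Then $\{f\ge c_2\}$ has index at most $D$.
\end{lemma}

\subsection{The spectral radius}

As in \cite{F}, we count the nonnegative directions of the Hessian by means of a Hilbert--Schmidt norm. The interpolation \eqref{holder} removes the dependence on $n$.

\begin{theorem}\label{index}
Every graph $G$ with at least one edge satisfies
$$
\ind(G)\le\frac{(1+2\omega\log\lambda)^2}{\omega-1}.
$$
\end{theorem}

\begin{proof}
If $\lambda<2$, then $G$ contains no cycle, and $\ind(G)=0$ by Example 1. So let $\lambda\ge2$, and put
$$
\kappa=\frac1{\omega\log\lambda}\in(0,1),\qquad s=\frac{2+\kappa}{2+2\kappa},\qquad g=g_s .
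$$
Define $c_0>0$ by
$$
c_0^{1+\kappa}=\Big(1-\frac1\omega\Big)\lambda^\kappa=\Big(1-\frac1\omega\Big)e^{1/\omega}<1 ,
$$
and choose $c_0<c_1<c_2<1$. We have
$$
s=\frac1{1+\kappa}\cdot1+\frac\kappa{1+\kappa}\cdot\frac12,\qquad 2s-1=(1-\kappa)s+\kappa\cdot\frac12 .
$$
Hence \eqref{ends} and \eqref{holder} give
\begin{equation}\label{two}
g(x,x)\le c_0,\qquad g_{2s-1}(x,y)\le g(x,y)^{1-\kappa}\lambda^\kappa .
\end{equation}

$1^\circ$ Send $(A,B)\in\Hom(K_2,G)$ to the pair of uniform distributions on $A$ and $B$, and extend linearly to the order complex. For each pair $(x,y)$ in the image, the supports of $x$ and $y$ are completely joined, so $g(x,y)\ge g_1(x,y)=1$.

Let $\Sigma$ be the manifold of pairs of strictly positive probability vectors, with the involution exchanging the two. Mix $x$ and $y$ with a fixed small proportion of the uniform distribution on $V$. This gives an equivariant map from the order complex onto a compact subset of $\Sigma$ on which $g>c_2$. For sufficiently small $\nu>0$, the function
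$$
f(x,y)=g(x,y)+\nu\sum_v\log(x_vy_v)
$$
still exceeds $c_2$ on this subset. Thus $\ind(G)$ is at most the index of $\{f\ge c_2\}$.

The set $\{f\ge c_1\}$ is compact, since $f\to-\infty$ at the boundary of $\Sigma$. It contains no fixed point, by $f\le g$ and \eqref{two}.

\medskip
$2^\circ$ Let $(x,y)$ be a critical point of $f$ in $\{f\ge c_1\}$. Write $g$ for the number $g(x,y)>c_0$, and put
$$
\pi_{uv}=\frac{M_{uv}(x_uy_v)^s}{g},\qquad\alpha_u=\sum_v\pi_{uv},\qquad\beta_v=\sum_u\pi_{uv}.
$$
The equation for a critical point in the variable $x$ reads $sg\alpha_u+\nu=\Lambda x_u$, with a multiplier $\Lambda$. Summation over $u$ gives $\Lambda=sg+n\nu\ge sg$. Consequently
\begin{equation}\label{diag}
s(1-s)g\alpha_u+\nu\ge(1-s)\Lambda x_u\ge s(1-s)g\,x_u .
\end{equation}
The same holds with $\beta$ and $y$ in place of $\alpha$ and $x$.

Write a tangent vector as $\big((\sqrt{x_u}X_u)_u,(\sqrt{y_v}Y_v)_v\big)$, where $\sum\sqrt{x_u}X_u=\sum\sqrt{y_v}Y_v=0$. The Hessian of $f$ in this direction is
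\begin{align*}
H={}&2s^2g\sum_{u,v}\frac{\pi_{uv}}{\sqrt{x_uy_v}}X_uY_v\\
&-\sum_u\big(s(1-s)g\alpha_u+\nu\big)\frac{X_u^2}{x_u}-\sum_v\big(s(1-s)g\beta_v+\nu\big)\frac{Y_v^2}{y_v}.
\end{align*}
Put
$$
K_{uv}=\frac{\pi_{uv}-x_uy_v}{\sqrt{x_uy_v}},\qquad\theta=\frac{1-s}s=\frac1{1+2\omega\log\lambda}.
$$
By the tangency condition and \eqref{diag},
$$
H\le s^2g\,\big(2X^TKY-\theta\|X\|^2-\theta\|Y\|^2\big).
$$
The quadratic form in parentheses has the eigenvalues $\pm\sigma_i-\theta$, where the $\sigma_i$ are the singular values of $K$. A subspace on which $H\ge0$ therefore has dimension at most $\theta^{-2}\sum_i\sigma_i^2$.

\medskip
$3^\circ$ By \eqref{two} and $g>c_0$,
$$
\sum_i\sigma_i^2=\sum_{u,v}\frac{\pi_{uv}^2}{x_uy_v}-1=\frac{g_{2s-1}(x,y)}{g^2}-1\le\frac{\lambda^\kappa}{c_0^{1+\kappa}}-1=\frac1{\omega-1}.
$$
Lemma \ref{morse} applies with $D=\lfloor\theta^{-2}/(\omega-1)\rfloor$, and gives the stated bound.
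\end{proof}

\medskip
\textbf{Question.} What is the least exponent $a$ such that $\Xind(G)=O(\omega\log^a\Delta)$ for all graphs with $\Delta\ge2$? Example 2 and Theorem \ref{main} give $1\le a\le4$. Does $a=2$ suffice, as it does for the index?

\section{The zig-zag number of some special graphs}

We finish by showing that Theorem \ref{main} fails for the zig-zag number, even when $\omega=2$. The graphs are unions of random complete bipartite graphs placed on the lines of a geometry without triangles. Constructions of this kind were used by Dudek and R\"odl \cite{DR}.

\begin{theorem}\label{zigzag}
There are triangle-free graphs $G$ of arbitrarily large maximum degree $\Delta$ such that
$$
\zig(G)\ge\frac{\Delta}{104\log\Delta},\qquad\text{while}\qquad\Xind(G)=O(\log^4\Delta).
$$
\end{theorem}

\begin{proof}
Let $q$ be a large prime, and let $D=\lceil25\log q\rceil<q$. Take $V=\mathbb F_q^3$, and consider the $Dq^2$ affine lines with directions $(1,i,i^2)$, $1\le i\le D$. For each of these lines, give each of its points a uniformly random sign, and join the points of opposite signs. All signs, for all lines, are chosen independently. The resulting graph $G$ has $\Delta\le qD$.

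\medskip
$1^\circ$ The graph is triangle-free. Each line induces a bipartite graph, so the vertices of a triangle could not be collinear. Its sides would then have three distinct, linearly dependent directions. This is impossible by the Vandermonde determinant.

\medskip
$2^\circ$ Fix a linear order on $V$. On each line, record for each of the $q-1$ pairs of consecutive points whether their signs differ. These are $S=Dq^2(q-1)$ independent fair bits. By Hoeffding's inequality, the probability of at most $S/4$ sign changes in total is at most $e^{-S/8}$. There are at most $e^{3q^3\log q}$ orders, and $S/8>3q^3\log q$ for $q>25$. We may therefore fix the signs so that, for every order, some line has more than $(q-1)/4$ sign changes.

\medskip
$3^\circ$ Given a proper colouring, order $V$ by colour, breaking ties arbitrarily. By $2^\circ$, some line contains an increasing sequence of at least $q/4$ points with alternating signs. Consecutive terms are adjacent, so their colours increase strictly, and the sequence is a zig-zag. Hence $\zig(G)\ge q/4$.

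By \eqref{chain}, $\Delta\ge\chi-1\ge q/4-1$, which tends to infinity with $q$. For large $q$,
$$
\frac\Delta{\log\Delta}\le\frac{qD}{\log(qD)}\le26q .
$$
This proves the first assertion. The second is Theorem \ref{main}.
\end{proof}

\medskip
\textbf{Remark.} Triangle-free graphs satisfy $\chi\le(1+o(1))\Delta/\log\Delta$ by \cite{M}. Since $\zig(G)\le\chi$, the lower bound in Theorem \ref{zigzag} has the largest possible order.

\end{document}
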